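\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Xinf}{X_{\mathrm{inf}}}
\newcommand{\bH}{\mathbf H}
\newcommand{\Hy}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\subhead}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\title[Hodge decomposition with multilinear coefficients]{Hodge decomposition with multilinear coefficients in Kapranov's noncommutative geometry}
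\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corti\~nas found Hodge decompositions for the cohomology of the nilcommutative and nil-Poisson infinitesimal sites of a separated scheme in characteristic zero, with coefficients in $\cO$, in $\cO/[\cO,\cO]$ and in the Cuntz--Quillen complex. We prove such a decomposition, over an arbitrary scheme, for every coefficient sheaf which is defined by multilinear generators and relations and whose multilinear components grow at an exponential rate less than $2$ (Theorem 5.1). The bound $2$ is optimal. The multiplicities are the homology of an explicit finite complex of alternating operations. We also compute the same groups by a noncommutative de Rham complex (Theorem 5.3). For schemes locally of finite type over a field of positive characteristic we show that only the first summand of the decomposition remains (Theorem 5.2).
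\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the noncommutative infinitesimal sites introduced by Corti\~nas in \cite{Co1}. We first describe the objects involved. Let $k$ be a field. The commutator filtration of a unital associative $k$-algebra $R$ is the smallest descending filtration by ideals such that
\[
F_0R=R,\qquad F_iR\cdot F_jR\subset F_{i+j}R,\qquad [F_iR,F_jR]\subset F_{i+j+1}R .
\]
The algebras with $F_{l+1}R=0$ form the category $NC_l$, and Kapranov's $NC_l$-schemes are glued from their spectra \cite{Kap}. The same definition for Poisson algebras gives $NP_l$. Let $\V$ be one of these categories and $X$ a commutative $k$-scheme. The nilpotent thickenings of open subsets of $X$ by $\V$-schemes form a site $X_\V$. For $l=0$ it is Grothendieck's infinitesimal site $\Xinf$ \cite{Gr}. Write $\Omega$ for the K\"ahler forms, and put
\[
E^n_m(X)=H^n(\Xinf,\Omega^m/d\Omega^{m-1}).
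\]
Thus $E^n_0(X)=H^n(\Xinf,\cO)$. For $X$ separated and $k$ of characteristic zero, Theorems 6.2 and 6.5 of \cite{Co1} give
\begin{align}
H^n(X_\V,\cO)&=E_0^n(X),\tag{1}\\
H^n(X_\V,\cO/[\cO,\cO])&=\bigoplus_{j=0}^lE^n_{2j}(X).\tag{2}
\end{align}
(The arXiv version of Theorem 6.5 prints $j$ for $2j$; compare formula (5) of that paper.) They also identify these groups with the hypercohomology of the noncommutative de Rham complex and of its commutator quotient. Theorem 6.8 of \cite{Co1} decomposes the cohomology of the Cuntz--Quillen complex $\cO\rightleftarrows\Omega^1_\natural$.

We show that these decompositions are instances of one formula. Let $M$ be any functor from $\V$ to vector spaces which is defined by multilinear generators and relations (2.2). Let $M(n)$ be the multilinear part of its value on the free algebra on $n$ generators. Call $M$ \emph{moderate} if
\[
\limsup_{n\to\infty}\,(\dim M(n))^{1/n}<2 .
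\]
All the coefficients above are moderate, and so is every quotient of $\cO$ by multilinear relations. In characteristic zero let $K_m(M)\subset M(m+1)$, $m\ge0$, be the subspace of alternating elements. Setting one variable equal to $1$ makes $K(M)$ a chain complex. We prove (Theorem 5.1) that for every scheme $X$ and every moderate $M$
\begin{equation}
H^n(X_\V,M)=\bigoplus_{m\ge0}H_mK(M)\otimes E^n_m(X).\tag{3}
\end{equation}
For $M=\cO/[\cO,\cO]$ the complex $K(M)$ has as a basis the standard polynomials of odd degree $\le 2l+1$, and (3) becomes (2). The growth condition is sharp: the tensor square of $\cO/F_1\cO$ has $\dim M(n)=2^n$ and satisfies no formula of the shape (3) (Remark 5.8).

If $k$ has positive characteristic and $X$ is locally of finite type, we obtain instead (Theorem 5.2)
\begin{equation}
H^n(X_\V,M)=M(k)\otimes E^n_0(X).\tag{4}
\end{equation}
In characteristic zero $M(k)=H_0K(M)$, so this is the first summand of (3). We do not know whether (4) holds for general $M$ without the finiteness assumption on $X$.

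The comparison with differential forms extends too. In characteristic zero $M$ can be applied to the differential graded algebra $\Omega_\V$ of noncommutative or Poisson forms. If $Y$ is a formally $\V$-smooth scheme with underlying commutative scheme $X$, then (Corollary 5.4)
\begin{equation}
\Hy^n(Y_\Zar,M(\Omega_\V\cO_Y))=\bigoplus_{m\ge0}H_mK(M)\otimes\Hy^n(X_\Zar,\tau_m\Omega),\tag{5}
\end{equation}
where $\tau_m\Omega=(\Omega^m/d\Omega^{m-1}\to\Omega^{m+1}\to\cdots)$ starts in degree zero. Further corollaries treat kernels and homology sheaves of maps of moderate functors, the case $l=\infty$, the lower central series, and the identities of matrices.

The proof of (3) uses neither symmetrization nor a comparison of $NC_l$ with $NP_l$. By adjoining alternating variables to an algebra $R$ we form a complex $K(M;R)$ with natural maps
\[
M(R)\longleftarrow K(M;R)\longrightarrow (R/F_1R)\otimes K(M).
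\]
The terms in the middle are summands of $R$-modules, which makes the right hand map an isomorphism on infinitesimal cohomology. The higher homology of $K(M;R)$ is homotopy invariant, which makes the left hand map a truncation.

Let us indicate the related work. The site of all associative nilpotent extensions, with coefficients in $\cO/[\cO,\cO]$ and in flat bundles, is studied in \cite{Co2}. For the commutative site in characteristic zero, the acyclicity of $\Omega^m$, $m\geq1$, is \cite[Prop.~7.9]{Co1} (see also \cite{CHW}), and crystals are treated in \cite{Liu}. For the groups $E_0^n(X)$ in positive characteristic see \cite{Og} and \cite{Gra}. The sheaves given by the lower central series are studied in \cite{JO}, following \cite{FS}. We know of no earlier formula for general $M$, even when $l=0$.

Several of our tools are borrowed. Proposition 6.3 is a variant of Grothendieck's linearization \cite{Gr}, with cosimplicial contractions in the spirit of \cite{BJ}. Adjoining an odd variable with boundary $1$ is a classical way to produce the bar and cyclic complexes; see \cite{GS} for related constructions. Lemma 2.4 adapts to modules the method of proper polynomials from the theory of polynomial identities, whose operadic form is in \cite{BYZ}. The role of alternating elements was suggested by the exceptional place of the sign representations among the representations of the category of finite sets (\cite{WG}, \cite{Po}, \cite{SST}).

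Section 2 introduces multilinear functors and the complex $K(M;R)$. Section 3 sets up \v Cech--Alexander complexes for schemes which need not be separated, and Section 4 contains two constructions with differential forms. The main theorems and their corollaries are stated in Section 5. They are proved in Section 7, using the auxiliary results of Section 6.

\section{Basic properties of multilinear functors}

\subhead{2.1. Conventions.}
Unless stated otherwise, $\V$ is $NC_l$ or $NP_l$ with $l<\infty$, and $[\ ,\ ]$ is the commutator or the Poisson bracket. Ideals and derivations refer to both operations. Powers of ideals refer to the associative product. We put $R_\ab=R/F_1R$. We write $P(V)$ for the free algebra of $\V$ on a vector space $V$, and $R\la V\ra$ or $R\la t_1,\dots,t_w\ra$ for the coproduct in $\V$ of $R$ with a free algebra. If $C$ is commutative, a \emph{$C$-algebra} is an algebra of $\V$ with a $C$-module structure for which both operations are bilinear. An example is $C\otimes R$.

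We use the following facts (\cite[\S2.1]{Kap}, \cite[2.1, \S5, 7.2]{Co1}). Algebras of $\V$ have Ore localizations, these lie in $\V$, and localization commutes with quotients and with powers of ideals. A \emph{thickening} of a commutative algebra $A$ is a surjection $R\to A$ in $\V$ with nilpotent kernel. Inverting any lift of $f\in A$ gives the same thickening $R_f$ of $A_f$.

\subhead{2.2. Multilinear functors.}
Let symbols $g_i$ of arities $n_i\ge1$ be given. A \emph{multilinear expression} in $x_1,\dots,x_m$ is a linear combination of terms $g_i(u_1,\dots,u_{n_i})$, where the $u_j$ are built from $1$ and the variables by products and brackets, and each variable occurs exactly once in each term. A family of such expressions, the $j$-th one in $m_j\ge1$ variables, defines the \emph{multilinear functor}
\begin{equation}
M(R)=\coker\Big(\bigoplus_jR^{\otimes m_j}\longrightarrow\bigoplus_iR^{\otimes n_i}\Big).\tag{6}
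\end{equation}
In the language of \cite{Fr}, $M$ comes from a right module over the operad of $\V$ presented in positive arities. A \emph{morphism} is a natural transformation which sends generators to multilinear expressions. Cokernels of morphisms are multilinear functors.

Gradings and derivations of $R$ act on $M(R)$. Let $M(n)$ be the part of $M(P(x_1,\dots,x_n))$ of degree one in each variable. For a $C$-algebra $R$ define $M_C(R)$ by taking the tensor products in (6) over $C$. Then
\begin{equation}
M_C(C\otimes R)=C\otimes M(R)\qquad(R\in\V).\tag{7}
\end{equation}
An element of $M(n)$ can be evaluated on any $n$ elements of a $C$-algebra, because an expression representing zero is a combination of substitution instances of the relations. The \emph{symbol} of $M$ is the natural map
\[
\sigma:M(R)\to M_{R_\ab}(R_\ab)=R_\ab\otimes M(k),\qquad g(a_1,\dots,a_n)\mapsto a_1\cdots a_n\otimes g(1,\dots,1).
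\]

\subhead{2.3. Examples.}
The functor $\cO(R)=R$ is moderate. Indeed, by the Poincar\'e--Birkhoff--Witt theorem or the Leibniz rule, $\cO(n)$ is spanned by the elements $x_{i_1}\cdots x_{i_a}u$, where $i_1<\dots<i_a$ and $u$ is a product of Lie monomials of length $\ge2$. If $u$ involves $j$ variables it lies in $F_{\lceil j/2\rceil}$. So only $j\le 2l$ contributes, and $\dim\cO(n)=O(n^{2l})$. Quotients of moderate functors are moderate. The K\"ahler forms $R\mapsto\Omega^m R_\ab$ are moderate, with multilinear dimensions $\binom nm$. On $NC_l$ so is $\Omega^1_\natural$, which has one generator $a\,db$ and the relation $a\,d(bc)=ab\,dc+ca\,db$: its value on $P(V)$ is a quotient of $P(V)\otimes V$.

\begin{stm}{2.4. Lemma.}
Let $M$ be moderate. Then every $M(n)$ is finite dimensional, and there is an integer $r$ with the following property. Every nonzero $\varphi\in M(n)$ has a set of at most $r$ variables such that $\varphi$ remains nonzero when all the other variables are set equal to $1$. In particular, if there are $r+1$ variables each of which kills $\varphi$ when set equal to $1$, then $\varphi=0$.
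\end{stm}

\begin{proof}
The substitution $x_{n+1}=1$ maps $M(n+1)$ onto $M(n)$, since $x_{n+1}$ can be inserted as a factor in any term. This gives the first assertion. Call $\varphi$ \emph{proper} if each substitution $x_i=1$ kills it. Suppose $0\neq\varphi\in M(s+1)$ is proper. For $S=\{i_1<\dots<i_s\}\subset\{1,\dots,2s\}$, with complement $S^c$, put
\[
\varphi_S=\varphi\Big(x_0\prod_{i\in S^c}x_i,\ x_{i_1},\dots,x_{i_s}\Big)\in M(2s+1).
\]
Setting $x_i=1$ for all $i\in S^c$ turns $\varphi_S$ into $\varphi$ and kills every other $\varphi_{S'}$. Hence $\dim M(2s+1)\ge\binom{2s}s\ge4^s/(2s+1)$. As $M$ is moderate, the arities of the nonzero proper elements have a bound $r$. Now let $\varphi\ne0$ be arbitrary, and set a maximal collection of variables equal to $1$ subject to the result being nonzero. The result is proper, so at most $r$ variables remain.
\end{proof}

We call $r$ an \emph{order} of $M$. The lemma embeds $M(n)$ in $\bigoplus_{|S|\le r}M(|S|)$, where $S\subset\{1,\dots,n\}$. So moderate functors in fact have polynomial growth.

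\subhead{2.5. The complex $K(M;R)$.}
For $w\ge0$ let $T_w(R)$ be the part of $M(R\la t_1,\dots,t_w\ra)$ of degree one in each $t_i$. Thus $T_0=M$ and $T_w(k)=M(w)$. Using $M_C$ and coproducts of $C$-algebras we get a relative version $T_{w,C}$. It satisfies (7), so there is a symbol $\sigma:T_w(R)\to R_\ab\otimes M(w)$. The space $T_{w,C}(R)$ is spanned by the values
\begin{equation}
\varphi(b_1,\dots,b_s,t_1,\dots,t_w)\qquad(\varphi\in M(s+w),\ b_i\in R).\tag{8}
\end{equation}
For an ideal $J$, the kernel of the surjection $T_{w,C}(R)\to T_{w,C}(R/J)$ is spanned by the values (8) with $b_1\in J$. This follows from (6), since $(R/J)\la t_1,\dots,t_w\ra$ is the quotient of $R\la t_1,\dots,t_w\ra$ by the ideal generated by $J$.

Assume now that $k$ has characteristic zero. For $m\ge-1$ let $K_m(M;R)\subset T_{m+1}(R)$ be the direct summand of elements alternating in the $t_i$, and put
\[
(\partial\varphi)(t_1,\dots,t_m)=\varphi(1,t_1,\dots,t_m).
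\]
Then $\partial^2=0$. We denote this complex by $K^+(M;R)$ and its part in degrees $\ge0$ by $K(M;R)$. Thus $K(M)=K(M;k)$, and $\sigma$ is a chain map $K(M;R)\to R_\ab\otimes K(M)$. These complexes are right exact in $M$.

One homotopy will be used three times. Suppose we are given operators $D_t:T_w(R)\to T_{w+1}(R)$, where $t$ is the new variable, which commute with permuting the old variables and with setting them equal to $1$. Let $D$ be $D_t$ followed by $t=1$. On $K^+(M;R)$ we have
\begin{equation}
\partial h+h\partial=D,\qquad\text{where }(h\varphi)(t_0,\dots,t_w)=\sum_{i=0}^w(-1)^iD_{t_i}\varphi(t_0,\dots,\widehat{t_i},\dots,t_w).\tag{9}
\end{equation}
Indeed at $t_0=1$ the term $i=0$ gives $D\varphi$, and the other terms give $-h\partial\varphi$.

\begin{stm}{2.6. Lemma.}
The map $\partial$ induces $H_0K(M;R)\cong M(R)$. If $M$ has order $r$, then $K_m(M;R)=0$ for $m>r$.
\end{stm}

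\begin{proof}
By (6) and right exactness it suffices to prove the first assertion for $M(R)=R^{\otimes n}$, $n\ge1$. Let $D_t$ multiply the first tensor factor by $t$. Then $D=1$, so $K^+(M;R)$ is exact by (9). Next, $K_m(M;R)$ is spanned by the values (8) with $\varphi$ alternating in its last $m+1$ variables. Such a $\varphi$ vanishes when two of these are set equal to $1$. By 2.4 it is zero if $m>r$.
\end{proof}

\section{Infinitesimal topologies}

\subhead{3.1. \v Cech--Alexander towers.}
A functor $G$ from $\V$ to vector spaces defines a sheaf on $X_\V$, also written $G$. Its restriction to an affine thickening $\Spec R$ is the Zariski sheaf associated with $D(f)\mapsto G(R_f)$. This construction is exact in $G$. We take $X$ commutative, which loses nothing by \cite[Lemma 3.1.1]{Co1}.

Let $U=\Spec A\subset X$ be open, and let $V\to A$ be a linear map whose image generates $A$. For $b\geq 0$ put
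\[
R^b=P(V^{\oplus(b+1)}),\qquad C^b=R^b_\ab=S(V)^{\otimes(b+1)} .
\]
These are cosimplicial algebras over $A$. A subscript $n\ge1$ on an algebra over $A$ will denote its quotient by the $n$-th power of the kernel of the map to $A$. For a sheaf $\cG$ on $X_\V$, the restrictions of $\cG$ to the thickenings $\Spec R^b_n$, $b\geq0$, form a complex $\cC_n(\cG)$ of Zariski sheaves on $U$. As $n$ varies we get a tower $\cC(\cG)$. Note that $\cC(\cO_\ab)$ is the tower of the structure sheaf of $\Xinf$.

A tower is \emph{pro-zero} if every level receives the zero map from some higher level. A map of towers of complexes is a \emph{pro-equivalence} if each cohomology tower of its cone is pro-zero. The choice $V=A$ makes $\cC(\cG)$ functorial in $U$. For any system $\mathcal E$ of towers of nonnegative complexes of sheaves, functorial in the affine open set $U$, put
\[
\bH(X,\mathcal E)=\holim_U\ \holim_n\ R\Gamma(U,\mathcal E_n).
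\]
By the hypercohomology spectral sequence and the Milnor sequence, a map which is a pro-equivalence for each $U$ induces a quasi-isomorphism on $\bH$.

\begin{stm}{3.2. Lemma.}
For every scheme $X$ and every nonnegative complex $\cG$ of sheaves on $X_\V$ we have $R\Gamma(X_\V,\cG)\cong\bH(X,\cC(\cG))$. For $U$ affine and any choice of $V$ we have $R\Gamma(U_\V,\cG)\cong\holim_nR\Gamma(U,\cC_n(\cG))$.
\end{stm}

\begin{proof}
(Compare \cite[Lemma 3.3.1]{Co1}.) Since $\cC$ is exact, we may assume that $\cG$ is a single injective sheaf. Its restrictions to thickenings are then flasque. The maps $\cG(\Spec R^b_{n+1})\to\cG(\Spec R^b_n)$ are onto, as they come from monomorphisms. Let $h$ be the colimit of the sheaves represented by the $\Spec R^0_n$. Its sections over an affine thickening $B\to A'$ are the linear lifts $V\to B$ of $V\to A'$. So $h$ covers the final object of the topos of $U_\V$, and $h^{b+1}=\colim_n\Spec R^b_n$. Therefore $\holim_nR\Gamma(U,\cC_n(\cG))$ is the complex $\Hom(h^{\bullet+1},\cG)$, which resolves $\Gamma(U_\V,\cG)$.

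Finally, $U\mapsto\Gamma(U_\V,\cG)$ is an injective Zariski sheaf, and its restriction to the affine open sets is an injective presheaf. In both cases the reason is that the functor in question has an exact left adjoint. So its homotopy limit over $U$ is its limit, which is $\Gamma(X_\V,\cG)$.
\end{proof}

\section{Differential forms}

In this section $k$ has characteristic zero.

\subhead{4.1. The commutative model of a complex.}
Let $L$ be a chain complex of finite total dimension in degrees $\ge0$. Define a moderate functor on commutative algebras by
\[
\Omega_L=\Big(\bigoplus_mL_m\otimes\Omega^m\Big)\Big/\big\la\lambda\otimes d\omega-\partial\lambda\otimes\omega\ :\ \lambda\in L_m,\ \omega\in\Omega^{m-1}\big\ra .
\]
It is right exact in $L$. Let $\mathsf S_m$ be $k$ placed in degree $m$, and let $\mathsf D_m$, $m\ge1$, be the acyclic complex with $k$ in degrees $m$ and $m-1$. Every $L$ is a direct sum of these, and
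\[
\Omega_{\mathsf S_m}=\Omega^m/d\Omega^{m-1},\qquad\Omega_{\mathsf D_m}=\Omega^m .
\]

\begin{stm}{4.2. Lemma.}
There is a natural isomorphism $L\cong K(\Omega_L)$.
\end{stm}

\begin{proof}
The representation $\Omega^m(n)$ of the symmetric group $\Sigma_n$ is induced from the representation $\mathrm{sign}\otimes\mathrm{trivial}$ of $\Sigma_m\times\Sigma_{n-m}$. Its alternating part is thus a line for $n=m,m+1$ and is zero otherwise. The elements
\[
e_m=m!\sum_{i=0}^m(-1)^ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_m\in K_m(\Omega^m)
\]
satisfy $\partial e_m=de_{m-1}\ne0$ for $m\ge1$. So $\lambda\mapsto\lambda\otimes e_m$ is a chain map. It is bijective for $L=\mathsf S_0$ and $L=\mathsf D_m$, and by right exactness also for $L=\mathsf S_m$.
\end{proof}

\subhead{4.3. The de Rham complex of a functor.}
For $R\in\V$ let $\Omega_\V R$ be the universal differential graded $\V$-algebra on $R$ (\cite[4.2, \S5]{Co1}). As a graded $\V$-algebra it is generated over $R$ by symbols $da$ of degree one, linear in $a$, subject to the Leibniz rules. In particular $\Omega_\V P(V)=P(V\oplus dV)$. Formula (6), read with Koszul signs, defines a complex $M(\Omega_\V R)$. Write $\Delta^jM(R)$ for its term of degree $j$, so that $\Delta^0M=M$. For $M=\cO$ and $M=\cO/[\cO,\cO]$ we get the complexes of \cite[Theorems 6.2, 6.5]{Co1}.

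\begin{stm}{4.4. Lemma.}
If $M$ is moderate and $j\ge1$, then $\Delta^jM$ is a moderate multilinear functor and $K(\Delta^jM)$ is acyclic.
\end{stm}

\begin{proof}
The functor $\Delta^jM$ has the generators $\varphi(a_1,\dots,a_s,db_1,\dots,db_j)$, $\varphi\in M(s+j)$. Its relations are linearity and equivariance in $\varphi$, and those obtained by inserting a defining relation of $\Omega_\V R$ as an argument. They are multilinear and involve at least $j$ variables. From $\Omega_\V P(V)=P(V\oplus dV)$ we get $\dim(\Delta^jM)(n)=\binom nj\dim M(n)$, so $\Delta^jM$ is moderate. Apply (9) with $R=k$ and with $D_t$ induced by the derivation $t_i\mapsto0$, $dt_i\mapsto t\,dt_i$. Then $D=j$, so $K^+(\Delta^jM;k)$ is exact. Its term $\Delta^jM(k)$ of degree $-1$ is zero.
\end{proof}

\section{Statement of the main theorems}

Throughout this section $X$ is a commutative $k$-scheme, not necessarily separated.

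\begin{stm}{5.1. Theorem.}
Let $k$ have characteristic zero and let $M$ be a moderate multilinear functor on $\V$. Then $K(M)$ has finite total dimension, and there are isomorphisms, natural in $M$,
\begin{align}
R\Gamma(X_\V,M)&\cong R\Gamma(\Xinf,\Omega_{K(M)}),\tag{10}\\
H^n(X_\V,M)&\cong\bigoplus_{m\ge0}H_mK(M)\otimes H^n(\Xinf,\Omega^m/d\Omega^{m-1}).\tag{11}
\end{align}
Formula \textup{(10)} holds also for bounded below cochain complexes of moderate functors.
\end{stm}

\begin{stm}{5.2. Theorem.}
Let $k$ have characteristic $p>0$, let $X$ be locally of finite type, and let $M$ be a moderate multilinear functor on $\V$. Then the symbol induces an isomorphism
\[
H^n(X_\V,M)\cong M(k)\otimes H^n(\Xinf,\cO).
\]
\end{stm}

Recall that $R$ is formally $\V$-smooth if maps from $R$ lift along all surjections of $\V$ with nilpotent kernel. A $\V$-scheme is formally smooth if it is covered by spectra of such algebras.

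\begin{stm}{5.3. Theorem.}
Let $k$ and $M$ be as in \textup{5.1}. Let $X\hookrightarrow Y$ be a closed immersion into a formally $\V$-smooth scheme, with infinitesimal neighborhoods $Y_n$. Then
\[
R\Gamma(X_\V,M)\cong\holim_nR\Gamma(X_\Zar,M(\Omega_\V\cO_{Y_n})).
\]
\end{stm}

\begin{stm}{5.4. Corollary.}
If moreover $\cO_X=\cO_Y/F_1\cO_Y$, then \textup{(5)} holds, and both its sides equal $H^n(X_\V,M)$.
\end{stm}

Kernels of morphisms need not be multilinear functors. To cover them we need the sheaves $B^m\subset Z^m\subset\Omega^m$ of exact and of closed forms on $\Xinf$.

\begin{stm}{5.5. Corollary.}
Let $G$ be the homology of a complex $M'\to M\to M''$ of moderate functors. In characteristic zero there is a finite direct sum $G^c$ of functors of the forms $\Omega^m/B^m$, $B^m$, $Z^m$ and $Z^m/B^m$, independent of $X$, such that $H^*(X_\V,G)\cong H^*(\Xinf,G^c)$. For $k$ and $X$ as in \textup{5.2} we have $H^n(X_\V,G)\cong G(k)\otimes E^n_0(X)$.
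\end{stm}

The sites $X_{NC_\infty}$ and $X_{NP_\infty}$ consist of the thickenings of all finite orders $l$.

\begin{stm}{5.6. Corollary.}
Let $M$ be a multilinear functor on all associative algebras whose restriction to each $NC_l$ is moderate. In characteristic zero
\[
H^n(X_{NC_\infty},M)\cong\prod_{m\ge0}H_mK(M)\otimes E^n_m(X),
\]
where $K(M)$ is formed with free associative algebras. Theorem \textup{5.2} holds unchanged for $X_{NC_\infty}$. The same statements hold for Poisson algebras.
\end{stm}

Let $L_1=\cO$, $L_{i+1}=[\cO,L_i]$ be the lower central series. For separated $X$, part (i) of the next corollary is (1) and (2), and the first assertion of (iv) is \cite[Lemma 7.10]{Co1}.

\begin{stm}{5.7. Corollary.}
Let $k$ have characteristic zero.
\begin{enumerate}
\item[(i)] Formulas \textup{(1)} and \textup{(2)} hold for every $X$.
\item[(ii)] Let $\cI\subset\cO$ be spanned by the values of any set of multilinear polynomials which lie in the ideal generated by $L_3$. Then $H^*(X_\V,\cI)=0$. In particular $L_i$ and $L_i/L_{i+1}$ have no cohomology for $i\ge3$, while
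\[
H^{n}(X_\V,L_2/L_3)\cong\bigoplus_{j=1}^lE^{n-1}_{2j}(X).
\]
\item[(iii)] Let $\cI_d\subset\cO$ be the ideal of values of the polynomial identities of $d\times d$ matrices. Then
\[
H^n\big(X_{NC_l},\cO/([\cO,\cO]+\cI_d)\big)\cong\bigoplus_{j=0}^{\min(l,d-1)}E^n_{2j}(X).
\]
\item[(iv)] $H^*(X_{NC_\infty},\Omega^1_\natural)=0$, and $H^n(X_{NC_\infty},\Omega^1_\natural/d\cO)\cong\prod_{j\ge0}E^n_{2j+1}(X)$.
\end{enumerate}
\end{stm}

\subhead{5.8. Remark (the bound $2$ is optimal).}
The functor $M(R)=R_\ab\otimes R_\ab$ has $\dim M(n)=2^n$. It depends only on $R_\ab$, so by 3.2 it has the same cohomology on $X_\V$ and on $\Xinf$. Let $k$ be $\mathbb Q$ or $\mathbb F_p$, and let $X=\Spec k'$ for a field extension $k'/k$ of degree $e$. Then $X$ is \'etale over $k$, so it is a final object of $\Xinf$. Hence $H^0(X_\V,M)=k'\otimes k'$ has dimension $e^2$. On the other hand $E_0^0(X)=k'$ has dimension $e$, and $E^0_m(X)=0$ for $m>0$. As $e$ is arbitrary, (3) and (4) fail for every choice of multiplicity spaces independent of $X$.

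\section{Auxiliary results}

In this section $M$ is moderate, $r$ is an order of $M$, and $\rho$ is an order of $\cO$. For elements $v_i$ indexed by an ordered set, $v_S$ and $v^\nu$ denote products taken in increasing order; here $S$ is a finite subset and $\nu$ is a multi-index.

\begin{stm}{6.1. Lemma.}
Let $B\in\V$, let $J\supset F_1B$ be an ideal, and let $(x_i)$ be a totally ordered family in $B$. Let $B[y]=k[y]\otimes B$, where $y=(y_i)$ are commuting variables, and put $z_i=y_i-x_i$. Let $\tilde J$ be the kernel of the map $B[y]\to B/J$, $y_i\mapsto x_i$. Then
\[
\tilde J^N\subset\sum_{|\nu|+s\ge N-l}z^\nu J^s .
\]
\end{stm}

\begin{proof}
As an associative algebra $B[y]$ is generated by $B$ and the $z_i$, and $\tilde J$ is the two-sided ideal generated by $J$ and the $z_i$. So $\tilde J^N$ is spanned by words in the $z_i$ and in elements of $B$ with at least $N$ marked letters. Here a letter is marked if it is some $z_i$ or lies in $J$. Move the $z_i$ to the left and sort them by means of
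\[
bz_i=z_ib+(x_ib-bx_i),\qquad z_jz_i=z_iz_j+(x_jx_i-x_ix_j).
\]
In the Poisson case there are no correction terms. In the associative case a correction term has fewer letters $z_i$, so the process ends. Each correction loses at most one marked letter, and raises by one the sum of the commutator filtration degrees of the letters from $B$. A word is therefore zero after $l+1$ corrections.
\end{proof}

For $w\ge1$ and a $C$-algebra $B$, we make $T_{w,C}(B)$ a left $B$-module by letting $b$ act through the substitution $t_1\mapsto t_1b$. This structure is natural in $B$ and compatible with (7).

\begin{stm}{6.2. Lemma.}
Let $w\ge1$, let $J$ be an ideal of a $C$-algebra $B$, and let $N_n$ be the kernel of $T_{w,C}(B)\to T_{w,C}(B/J^n)$. Then
\[
J^nT_{w,C}(B)\subset N_n\subset J^{n-r}T_{w,C}(B),
\]
where $J^s=B$ for $s\le0$.
\end{stm}

\begin{proof}
The first inclusion follows from naturality. The second is trivial for $n\le r$, so let $n>r$. By 2.5, $N_n$ is spanned by the values (8) with $b_1=a_1\cdots a_n$, $a_i\in J$. Consider the multilinear element
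\begin{equation}
\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}\varphi(v_{S^c},u_2,\dots,u_s,t_1v_S,t_2,\dots,t_w).\tag{12}
\end{equation}
When some $v_j$ is set equal to $1$ its terms cancel in pairs. So it is zero by 2.4. Evaluating it at $v_i=a_i$, $u_i=b_i$ and isolating the term $S=\emptyset$ gives $N_n\subset\sum_{j=1}^nJ^jN_{n-j}$. The assertion follows by induction on $n$.
\end{proof}

\begin{stm}{6.3. Proposition.}
With the notation of \textup{3.1}, the symbol $\sigma:\cC(T)\to\cC(\cO_\ab)\otimes T(k)$ is a pro-equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] $T=T_w$ with $w\ge1$;
\item[(b)] $T=M$, the field $k$ has characteristic $p>0$, and $\dim V<\infty$.
\end{enumerate}
\end{stm}

\begin{proof}
We work with the presheaves on the open sets $D(f)$, $f\in A$. All our bounds will be independent of $f$, so the conclusions pass to the associated sheaves. Put $B^{a,b}=C^a\otimes R^b$, an algebra over $A$, and consider the tower of bicosimplicial vector spaces
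\[
G_n^{a,b}=T_{C^a}\big((B^{a,b}_n)_f\big).
\]
The two tensor factors give maps
\[
T\big((R^b_n)_f\big)\xrightarrow{\ \alpha\ }G^{a,b}_n\xleftarrow{\ \beta\ }T_{C^a}\big((C^a_n)_f\big)=(C^a_n)_f\otimes T(k).
\]
We shall show that $\alpha$ and $\beta$ are pro-equivalences to $\Tot G$. By the Eilenberg--Zilber theorem they are then pro-equivalences to the diagonal of $G$. The map $B^{a,a}\to C^a$ which is the identity on $C^a$ and the abelianization on $R^a$ induces a cosimplicial map $\gamma$ on the diagonal with $\gamma\beta=1$ and $\gamma\alpha=\sigma$. The proposition follows.

\smallskip
\emph{The map $\beta$.} Fix $a$ and put $B^{a,-1}=C^a$. Send the last copy of $V$ in $R^b$ to the first copy of $V$ in $C^a$, and fix the other generators. This defines $C^a$-algebra maps $B^{a,b}\to B^{a,b-1}$ over $A$ which form an extra codegeneracy. They pass to the quotients and localizations. So $\beta$ is a homotopy equivalence to $G^{a,\bullet}_n$ for every $n$.

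\smallskip
\emph{The map $\alpha$.} Fix $b$, and let $R$ be the localization of $R^b$ at a lift of $f$. Put $C^{-1}=k$. For $a\ge-1$ let $J_a$ be the kernel of $C^a\otimes R\to A_f$. By (7),
\[
G^{a,b}_n=T_{C^a}\big((C^a\otimes R)/J_a^n\big)=(C^a\otimes T(R))/N^a_n
\]
for a subspace $N_n^a$ described in 2.5. For $a=-1$ this is the source of $\alpha$. Choose an ordered basis of $V$. Write $S(V)=k[y]$, and let $x_i\in R$ be the element corresponding to $y_i$ in the first copy of $V$.

Let $\varepsilon:k[y]\otimes T(R)\to T(R)$ be any linear map with $\varepsilon(1\otimes m)=m$. Applied to the last factor of $C^a=k[y]^{\otimes(a+1)}$, it gives a contracting homotopy $\pm1\otimes\varepsilon$ of the augmented complex $C^\bullet\otimes T(R)$. It therefore suffices to choose $\varepsilon$ so that for each $n$ there is an $n'$, independent of $f$, with
\begin{equation}
(1\otimes\varepsilon)N^a_{n'}\subset N^{a-1}_n\qquad(a\ge0).\tag{13}
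\end{equation}
Put $B=C^{a-1}\otimes R$, $J=J_{a-1}$ and $Q=C^{a-1}\otimes T(R)$. In the notation of 6.1 we have $C^a\otimes R=B[y]$, $J_a=\tilde J$ and $C^a\otimes T(R)=Q[y]$.

\smallskip
\emph{Case} (a). Put $\varepsilon(y^\nu\otimes m)=x^\nu m$. Let $e:B[y]\to B$ be the right $B$-linear map with $e(y^\nu)=x^\nu$. Then $(1\otimes\varepsilon)(cm)=e(c)m$ for $c\in B[y]$ and $m\in Q$. If $|\nu|=s$, then $e(z^\nu)$ is a value of the multilinear polynomial
\[
\sum_{S\subset\{1,\dots,s\}}(-1)^{s-|S|}v_Sv_{S^c}.
\]
Each substitution $v_j=1$ kills this polynomial, so it is zero for $s>\rho$. By 6.1 we get $e(\tilde J^N)\subset J^{N-l-\rho}$. By 6.2 we have $N^a_{n'}\subset\tilde J^{n'-r}Q[y]=\tilde J^{n'-r}Q$ and $J^nQ\subset N_n^{a-1}$. Hence (13) holds with $n'=n+r+l+\rho$.

\smallskip
\emph{Case} (b). Let $q>l+r+1$ be a power of $p$, and let $x\in R$. Then $[x^q,R]=0$. In the associative case this is because $\mathrm{ad}(x^q)=\mathrm{ad}(x)^q$ takes values in $F_qR$; in the Poisson case it follows from the Leibniz rule. Let $g$ be a generator of $M$, and let $X_i$ be right multiplication by $x$ in its $i$-th argument. As in (12), the multilinear element
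\[
\sum_{S\subset\{1,\dots,q\}}(-1)^{|S|}g(\dots,u_iv_{S^c},\dots,u_jv_S,\dots)
\]
is zero. Evaluating all the $v$'s at $x$ gives $g\circ(X_i-X_j)^q=0$, that is, $g\circ X_i^q=g\circ X_j^q$. Let $\Lambda\subset k[y]$ be the subalgebra generated by the $y_i^q$, acting on $R$ by $y_i^q\mapsto x_i^q$. We have shown that $R$ is a $\Lambda$-algebra and that $M(R)=M_\Lambda(R)$. In particular $M(R)$ is a $\Lambda$-module.

Choose a $\Lambda$-linear retraction $\pi:k[y]\to\Lambda$ and put $\varepsilon(c\otimes m)=\pi(c)m$. The elements $z_i^q=y_i^q-x_i^q$ are central. So for $n'=n+l+(q-1)\dim V$, Lemma 6.1 gives
\[
\tilde J^{n'}\subset\sum_iz_i^qB[y]+J^n[y].
\]
A value of a generator with one argument in $z_i^qB[y]$ lies in the image of $y_i^q\otimes1-1\otimes x_i^q$, which is killed by $1\otimes\varepsilon$. A value with one argument in $J^n[y]$ lies in $N_n^{a-1}[y]$. This is mapped into $N_n^{a-1}$, because $N_n^{a-1}$ is a $\Lambda$-submodule of $Q$. Thus (13) holds.
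\end{proof}

\begin{stm}{6.4. Lemma.}
Let $k$ have characteristic zero and let $m\ge1$. Let $\mathcal H_m$ be the functor $R\mapsto H_mK(M;R)$. Then the cohomology of $\cC(\mathcal H_m)$ is pro-zero in every positive degree.
\end{stm}

\begin{proof}
The sum maps $V^{\oplus(b+1)}\to V$ give a map from $R^\bullet$ to the constant cosimplicial algebra $R^0$. It suffices to show that for each $b$ it induces a pro-isomorphism $\mathcal H_m((R^b_n)_f)\to\mathcal H_m((R^0_n)_f)$, uniformly in $f$.

Let $W$ be the kernel of the sum map, so that $R^b=R^0\la W\ra$. Let $R$ be the localization of $R^0$ at a lift of $f$, put $B=R\la W\ra$, and let $J$ be the kernel of $B\to A_f$. Then $(R^b_n)_f=B/J^n$. This algebra is graded by the degree in $W$, and the map to $(R_n^0)_f$ is the projection onto degree zero.

Let $D_t$ be the derivation of $B\la t_1,\dots,t_w,t\ra$ which vanishes on $R$ and on the variables, and sends $v\in W$ to $tv$. Formula (9) gives an operator $h$ on $K^+(M;B)$ which preserves the degree in $W$, and such that $\partial h+h\partial$ is multiplication by this degree. By the Leibniz rule $D_t(J^{2n})$ lies in the ideal generated by $J^n$. By the description of kernels in 2.5, $h$ therefore induces a map $K^+(M;B/J^{2n})\to K^+(M;B/J^n)$. So on the part of positive degree in $W$ the transition map from level $2n$ to level $n$ is null-homotopic.
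\end{proof}

\section{Proofs of the main theorems}

\subhead{7.1. Proof of Theorem 5.1.}
The first assertion follows from 2.4 and 2.6. For a cochain complex $\mathcal E$ write $\tau\mathcal E=(\mathcal E^0/d\mathcal E^{-1}\to\mathcal E^1\to\cdots)$. Regard chain complexes as cochain complexes in nonpositive degrees. For each affine open $U\subset X$ put
\[
\mathcal D(M)=\Tot\cC(K(M;-)),\qquad\Phi(L)=\tau\big(\cC(\cO_\ab)\otimes L\big).
\]
The augmentation and the symbol give maps of towers of nonnegative complexes
\begin{equation}
\cC(M)\longleftarrow\tau\mathcal D(M)\longrightarrow\Phi(K(M)),\tag{14}
\end{equation}
natural in $U$ and in $M$. We claim that both are pro-equivalences.

The complex $K(M;-)$ is bounded by 2.6. Its terms are direct summands of the $T_w$, $w\ge1$, compatibly with the symbol. So the right hand map is a pro-equivalence by 6.3(a), even before truncation.

Let $K'$ be the kernel of the surjection of complexes $K(M;-)\to M$. By 2.6 it is bounded, and its homology consists of the functors $\mathcal H_m$, $m\ge1$. The cohomology of $\Tot\cC(K')$ in degree $i$ thus has a finite filtration by subquotients of the towers $H^{i+m}\cC(\mathcal H_m)$, $m\ge1$. For $i\ge0$ these are pro-zero by 6.4. So $\mathcal D(M)\to\cC(M)$ is a pro-isomorphism on cohomology in all degrees $\ge0$. This proves the claim.

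By 3.2 we conclude that
\begin{equation}
R\Gamma(X_\V,M)\cong\bH(X,\Phi(K(M))).\tag{15}
\end{equation}
The functor $\Phi$ does not depend on $\V$. Apply (15) to the functor $\Omega_L$ on commutative algebras. By 4.2 we obtain
\begin{equation}
R\Gamma(\Xinf,\Omega_L)\cong\bH(X,\Phi(L)).\tag{16}
\end{equation}
Together (15) and (16) give (10). The three terms of (14) are additive functors of $M$ and lie in nonnegative degrees. So the argument extends to bounded below complexes by totalization.

Finally, $\Phi$ preserves chain homotopies. Over a field the homotopy category of complexes is equivalent to the category of graded vector spaces, by taking homology. So in (15) we may replace $K(M)$ by $\bigoplus_mH_mK(M)\otimes\mathsf S_m$, naturally in $M$. Formula (16) for $L=\mathsf S_m$ now gives (11).\qed

\subhead{7.2. Proof of Theorem 5.2.}
Every affine open $U\subset X$ is of finite type, so we may take $V$ finite dimensional. By 6.3(b) and 3.2 the map of sheaves $\sigma:M\to\cO_\ab\otimes M(k)$ is an isomorphism on the cohomology of $U_\V$. By the Leray spectral sequence for the projection to $X_\Zar$, it is an isomorphism on the cohomology of $X_\V$. The space $M(k)$ is finite dimensional by 2.4, and $H^n(X_\V,\cO_\ab)=H^n(\Xinf,\cO)$ by 3.2.\qed

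\subhead{7.3. Proof of Theorem 5.3 and Corollary 5.4.}
Let $\cG$ be the complex of functors $R\mapsto M(\Omega_\V R)$. By 4.4 and 5.1 its terms of positive degree have no cohomology on $X_\V$. So $R\Gamma(X_\V,\cG)\cong R\Gamma(X_\V,M)$. It remains to show that restriction to the $Y_n$ is a quasi-isomorphism from $R\Gamma(X_\V,\cG)$ to the right hand side of 5.3. This is local on $X$. Thus we may assume $X=\Spec A$ and $Y=\Spec R$, with $R$ formally smooth.

Let $B$ be a thickening of $A$, and let $u_0,u_1:R\to B$ be maps over $A$. Let $B'\subset B[s]$ consist of the polynomials whose image in $A[s]$ is constant. It is a thickening of $A$, and evaluation at $0$ and $1$ maps it onto $B\times_AB$. So $(u_0,u_1)$ lifts to a map $R\to B'$, which factors through some $R_N$. This gives compatible maps $(R_N)_f\to B_f[s]$ for $f\in A$. The composite
\[
\cG((R_N)_f)\to M\big(\Omega k[s]\otimes\Omega_\V B_f\big)\to\Omega k[s]\otimes\cG(B_f)\xrightarrow{\ \int_0^1\ }\cG(B_f)
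\]
is a homotopy between the maps induced by $u_0$ and $u_1$.

If $R'\to A$ is another surjection from a formally smooth algebra, there are maps of pro-algebras over $A$ in both directions between $\{R_n\}$ and $\{R'_n\}$. By the preceding paragraph any such map induces a pro-equivalence on the Zariski sheaves defined by $\cG$. Apply this to the maps $R^b\to R^0$ of 6.4, and to the map $R^0\to R$ given by a lift of $V\to A$. We find that $\Tot\cC(\cG)\to\{M(\Omega_\V\cO_{Y_n})\}_n$ is a pro-equivalence. The theorem follows from 3.2.

In the corollary the tower $Y_n$ is eventually constant, so the left side of (5) is $H^n(X_\V,M)$. Moreover $X$ is a formally smooth commutative scheme. On its commutative site we have maps
\[
\cC(\cO)\longleftarrow\Tot\cC(\Omega)\longrightarrow\Omega_U,
\]
natural in $U$. The first is a pro-equivalence by (14), because $K(\Omega^j)=\mathsf D_j$ is contractible for $j\ge1$. The second is one by the argument just given. Hence $\bH(X,\Phi(\mathsf S_m))\cong R\Gamma(X_\Zar,\tau_m\Omega)$, and (5) follows from (11) and (16).\qed

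\subhead{7.4. Proof of Corollary 5.5.}
Replacing $M$ by the cokernel of $M'\to M$, we may assume that $G$ is the kernel of $u:M\to M''$. Then $G$ is resolved by the complex $M\to M''\to\coker u$. In positive characteristic the assertion follows from 5.2.

In characteristic zero, (10) and right exactness show that $G$ has the cohomology of the kernel of the map $\Omega_L\to\Omega_{L'}$ induced by the chain map $\phi=K(u):L\to L'$. We decompose $\phi$. If $\phi\partial\lambda\ne0$ for some $\lambda\in L_m$, then $\lambda$ generates a copy of $\mathsf D_m$ on which $\phi$ is injective. As $\mathsf D_m$ is an injective complex, its identity map splits off from $\phi$. So we may assume $\phi\partial=\partial\phi=0$. Then $\phi$ induces maps
\[
H_mL\hookrightarrow Q_m\longrightarrow Q_m'\twoheadrightarrow H_mL',\qquad Q_m=L_m/\partial L_{m+1},\quad Q'_m=\ker(\partial|_{L'_m}).
\]
Now $L$ is the direct sum of the complexes $Q_m\to Q_m/H_mL$, and $L'$ is the direct sum of the complexes $\partial L'_{m+1}\to Q'_m$. The map $\phi$ sends the $m$-th summand to the $m$-th summand. Decompose the displayed sequence of linear maps into interval representations. We find that $\phi$ is a direct sum of identity maps, maps with zero source or target, and nonzero maps
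\[
\mathsf S_m\to\mathsf D_{m+1},\qquad\mathsf D_m\to\mathsf S_m,\qquad\mathsf D_m\to\mathsf D_{m+1}.
\]
The last three give the kernels $Z^m/B^m$, $B^m$ and $Z^m$. The others give $0$, $\Omega^m/B^m$, or $\Omega^m$ with $m\ge1$. The functors $\Omega^m$, $m\geq1$, have no cohomology by (11) and 4.2.\qed

\subhead{7.5. Proof of Corollary 5.6.}
Let $M_l$ be the restriction of $M$ to $NC_l$. The proof of 3.2 applies to $X_{NC_\infty}$ if $h$ is taken to be the colimit over both $l$ and $n$. It gives $R\Gamma(X_{NC_\infty},M)\cong\holim_lR\Gamma(X_{NC_l},M_l)$. In positive characteristic the tower is constant by 5.2.

In characteristic zero the maps (14) commute with the passage from $l+1$ to $l$, because $R\mapsto R/F_{l+1}R$ preserves coproducts. So the tower $H^n(X_{NC_l},M_l)$ is the product over $m$ of the towers $H_mK(M_l)\otimes E^n_m(X)$. In a free algebra $F_{l+1}$ lies in degrees $\ge l+2$, whence $M_l(s)=M(s)$ for $s\le l+1$. Thus each factor is eventually constant, with value $H_mK(M)\otimes E^n_m(X)$. Since $\lim$ and $\lim^1$ commute with products, the Milnor sequence gives the result. The Poisson case is identical.\qed

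\subhead{7.6. Proof of Corollary 5.7.}
The multilinear part of degree $n$ of the free associative or Poisson algebra is the regular representation of $\Sigma_n$. So its alternating part is a line. It is spanned by $s_n$, where
\[
s_{2j}=\Alt\big([x_1,x_2]\cdots[x_{2j-1},x_{2j}]\big),\qquad s_{2j+1}=\Alt\big(x_0[x_1,x_2]\cdots[x_{2j-1},x_{2j}]\big)
\]
and $\Alt$ is alternation. In the associative case $s_n$ is a nonzero multiple of the standard polynomial. It lies in $F_{\lfloor n/2\rfloor}$ and not in the next term. This is clear for Poisson algebras. It follows for associative ones, because the graded algebra of the commutator filtration of a free associative algebra is the free Poisson algebra \cite[\S3]{Kap}. So $K(\cO)$ has the basis $s_1,\dots,s_{2l+1}$, with $s_n$ in degree $n-1$. For $j\geq1$ we have $\partial s_{2j}=0$, and $\partial s_{2j+1}$ is a nonzero multiple of $s_{2j}$. The homology is thus $k$ in degree zero, which gives (1).

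When alternating a multilinear expression we may first alternate any subexpression, which turns it into a multiple of some $s_a$. If $a$ or $b$ is even, the Leibniz rule expands $[s_a,s_b]$ into terms with a factor $[x,[y,z]]$ or $[[w,x],[y,z]]$, and alternation kills both. Hence $[\cO,\cO]$ has no nonzero alternating element of odd degree, and the ideal generated by $L_3$ has none at all. The same expansion shows that $\Alt[x,s_{2j-1}]$ is a nonzero multiple of $s_{2j}$. So $K(\cO/[\cO,\cO])$ has the basis $s_1,s_3,\dots,s_{2l+1}$ and zero differential. This gives (2).

In (ii) the map $K(\cO)\to K(\cO/\cI)$ is bijective. By naturality of (11), $\cI$ has no cohomology. The formula for $L_2/L_3$ follows from the long exact sequence of the surjection $\cO/L_3\to\cO/L_2$, which induces on cohomology the inclusion of the summand $E^n_0(X)$.

For (iii), the Amitsur--Levitzki theorem \cite{AL} says that the standard polynomial of degree $n$ is an identity of $d\times d$ matrices exactly when $n\ge2d$. So the complex of the quotient has the basis $s_{2j+1}$, $0\le j\le\min(l,d-1)$.

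For (iv), the value of $\Omega^1_\natural$ on the tensor algebra $TV$ is $TV\otimes V$. So $K(\Omega^1_\natural)$ has the basis $\omega_n=\Alt(x_1\cdots x_{n-1}dx_n)$, $n\ge1$. Summing with alternating signs over the $n-1$ positions of the unit, we see that $\partial\omega_n$ is a nonzero multiple of $\omega_{n-1}$ for even $n$, and is zero for odd $n$. So the complex is acyclic. In $\Omega^1_\natural$ the differential of a word is the sum over its cyclic rotations. Hence $ds_n$ is a nonzero multiple of $\omega_n$ for odd $n$, and is zero for even $n$. Thus $K(\Omega^1_\natural/d\cO)$ is $k$ in each odd degree and zero in even degrees. Now apply 5.6.\qed

\end{document}
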